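# Return to equilibrium for the generalized Langevin equation with band-limited memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlinear generalized Langevin equation (GLE) without viscosity, when the spectrum of the heat bath is bounded. This is the equation of a particle attached to an infinite harmonic chain. The random force is then determined by its past, and localized oscillations can prevent thermalization. We prove that this failure is exceptional. In dimension $d\ge2$, every smooth confining potential with bounded higher derivatives gives a mixing dynamics after an arbitrarily small random smooth perturbation. The frequencies of the particle need not lie in the band, and the coupling, anharmonicity and temperature are arbitrary. The admissible kernels include Rubin's chain and kernels with tail $t^{-\alpha}$ for every $\alpha\in(0,1)$.

## 1. Introduction

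### 1.1. Overview

This paper concerns the generalized Langevin equation
$$
\dot x=v,\qquad \dot v=-\nabla U(x)-\int_0^tK(t-s)v(s)\,ds+F(t)\tag{1.1}
$$
for a particle in $\mathbb R^d$. The force $F$ is a centered stationary Gaussian process, tied to the memory kernel by the fluctuation-dissipation relation
$$
\mathbb E[F_i(t)F_j(s)]=\beta^{-1}\delta_{ij}K(t-s),\qquad K(t)=\int e^{i\omega t}\rho(\omega)\,d\omega.\tag{1.2}
$$
The central question is whether the particle thermalizes, that is, whether the law of $(x(t),v(t))$ approaches
$$
\pi(dx,dv)\propto e^{-\beta(|v|^2/2+U(x))}\,dx\,dv .
$$

The existing theory relies on a steady supply of new randomness. Finite sums of exponentials lead to Markov diffusions [13]. For power-law memory, Glatt-Holtz, Herzog, McKinley and Nguyen [4] and Herzog, Mattingly and Nguyen [7] prove uniqueness of steady states, the latter when $K(t)\lesssim t^{-\alpha}$ with $\alpha>1/2$. Both add a viscous friction and a white noise, and their couplings act through that noise. Without these terms, Jakšić and Pillet [9] proved mixing under a non-degeneracy condition on $\rho$ over the whole frequency axis. The frameworks of [5, 11] likewise require the future of the noise to remain random given its past.

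In a lattice of atoms, however, $\rho$ has compact support. Then $F$ is an entire function of time, and no new randomness ever arrives. Thermalization can really fail in this case, and Dhar and Wagh [2] stress the lack of any proof of equilibration for general potentials.

Our main result, Theorem 2.5, says that **for $d\ge2$, a band-limited bath thermalizes the particle for almost every potential**. To our knowledge, this is the first proof of return to equilibrium for (1.1) with band-limited memory that allows the particle to oscillate outside the band.

The proof has two parts. The first compensates a kick to the particle by a change of the noise. It uses a regularized control and Gaussian integration by parts, as in Hairer and Mattingly [6]. Here the control cannot be causal, and we bound its divergence by an identity in which the exponential growth of the linearized flow cancels.

The obstruction to such a control is a solution of the linearized equation with no frequency in the band. The second part shows that even approximate solutions of this kind are very unlikely. A function with a spectral gap can be predicted from its past, whereas a perturbation of the potential near a point visited only once changes it unpredictably. Perturbing along non-recurrent pieces of orbit goes back to Franks [3], and the count over discretized orbits is in the spirit of Kaloshin and Hunt [10].

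### 1.2. Physical motivation

Equation (1.1) is exact for a particle coupled linearly to harmonic oscillators [18]. The standard example is Rubin's model [16], where the particle is attached to the end of a half-infinite chain and $\rho(\omega)\propto(1-\omega^2)_+^{1/2}$.

Suppose that $U=\Omega^2|x|^2/2$ with $\Omega>1$. Then the coupled system has a localized mode above the band. Its energy is conserved, and the particle does not thermalize [2, 14]. Anharmonicity does not obviously help, since it creates breathers. In simulations of the one-dimensional quartic Rubin model, Dhar and Wagh [2] saw these block equilibration even when the harmonic model equilibrates. With finitely many degrees of freedom, generic Hamiltonian systems are not ergodic [12].

Our theorem shows that, in the setting below, an infinite bath generically makes all such localized oscillations transient.

### 1.3. Paper overview

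Section 2 contains the assumptions and results. Section 3 deduces the main theorem from an observability estimate and an integration by parts formula. The formula is proved in Section 4. Sections 5 and 6 collect auxiliary results on band-limited functions and on typical trajectories. The observability estimate is proved in Section 7. Appendix A proves invariance of the Gibbs measure.

## 2. Assumptions and main results

### 2.1. The kernel and the potential

**Assumption 2.1.** The density $\rho\ge0$ is even, integrable, not almost everywhere zero, and supported in $[-1,1]$. There are $\alpha\in(0,1)$, finitely many distinct reals $\omega_j$, and functions $a_j$ holomorphic on $\{\operatorname{Re}t>1/2\}$, such that
$$
K'(t)=\sum_je^{i\omega_jt}a_j(t)\quad(t\ge1),\qquad |a_j(t)|\le C(\operatorname{Re}t)^{-1-\alpha}.\tag{2.1}
$$

**Remark 2.2.** The choice of $[-1,1]$ only fixes the unit of time. Deforming the $\omega$-integral to vertical half-lines verifies (2.1) for Rubin's model, with $\alpha=1/2$. It also verifies (2.1) for $\rho\propto|\omega|^{\alpha-1}(1-\omega^2)_+$. This kernel satisfies $K(t)\sim ct^{-\alpha}$, so the whole subdiffusive range of exponents is included.

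**Assumption 2.3.** $U_0\in C^\infty(\mathbb R^d)$, each derivative of order at least two is bounded, and $U_0(x)\ge c|x|-C$ for some $c>0$.

Fix $\varepsilon_0>0$ and $0\le\chi\in C_c^\infty(\mathbb R^d)$ with $\chi=1$ on $\{|x|\le d\}$. For multi-indices $|\gamma|\le2$, put $\Psi_\gamma(x)=x^\gamma\chi(x)$. Let the coefficients $\theta=(\theta_{k,c,\gamma})$ be independent and uniform on $[-1,1]$, and set
$$
U=U_0+V_\theta,\qquad V_\theta(x)=\sum_{k\ge1}\frac{\varepsilon_0}{k!}\sum_{c\in\mathbb Z^d}\sum_{|\gamma|\le2}\theta_{k,c,\gamma}\Psi_\gamma(2^kx-c).\tag{2.2}
$$
For every $i$ and every $\theta$, we have $\|V_\theta\|_{C^i}\le C_i\varepsilon_0$.

### 2.2. The flow

A state is $X=(x,v,F)\in\mathbb R^{2d}\times C^\infty(\mathbb R;\mathbb R^d)$. Since $\nabla U$ is Lipschitz, (1.1) has a unique solution for all $t\in\mathbb R$. Define
$$
\Phi_tX=(x(t),v(t),F_t),\qquad F_t(r)=F(t+r)-\int_0^tK(t+r-s)v(s)\,ds .
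$$
Substitution shows that $\Phi_t$ is a flow. It is the Hamiltonian flow of particle and bath, with the bath described by the force it would exert on a clamped particle. The Gibbs measure is $\mu=\pi\otimes\operatorname{Law}(F)$.

**Proposition 2.4.** The flow preserves $\mu$. The map $(x,v,F)\mapsto(x,-v,F(-\,\cdot))$ preserves $\mu$ and reverses the flow.

### 2.3. Main results

**Theorem 2.5.** Let $d\ge2$, $\beta>0$ and $\varepsilon_0>0$, and suppose that Assumptions 2.1 and 2.3 hold. For almost every $\theta$, the flow with potential $U_0+V_\theta$ is mixing:
$$
\lim_{t\to\infty}\int g_1\,(g_2\circ\Phi_t)\,d\mu=\int g_1\,d\mu\int g_2\,d\mu,\qquad g_1,g_2\in L^2(\mu).
$$

Approximating a density by bounded functions gives the following.

**Corollary 2.6.** For such $\theta$, let $(x(0),v(0))$ have any density and be independent of $F$. Then $\mathbb P((x(t),v(t))\in A)\to\pi(A)$ for every Borel set $A$. Moreover, $\mu$ is the only invariant probability measure that is absolutely continuous with respect to $\mu$.

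**Remark 2.7.** The theorem holds for every $U_0$, so it is a prevalence statement in the spirit of [8]. The harmonic example shows that "almost every" cannot be replaced by "every". We do not treat $d=1$, unbounded Hessians, or any individual prescribed potential, and we obtain no rate.

## 3. Proof of the main theorem

We write $\mathbb P,\mathbb E$ when $\theta$ is fixed, and $\mathbf P,\mathbf E$ when it is averaged as well. The constants $C,c>0$ in Propositions 3.2 and 3.3 and their proofs depend only on $d,K,U_0,\beta,\chi,\varepsilon_0$. Put
$$
\langle t\rangle=1+|t|,\qquad m(t)=\langle t\rangle^{-1-\alpha}.
$$

### 3.1. Kicked trajectories

Let $X\sim\mu$ and $|h|\le1$, and write $X+h=(x,v+h,F)$. The *kicked trajectory* follows $X$ for $t\le0$ and $X+h$ for $t>0$. It solves the GLE with the additional force $h\delta_0$.

**Definition 3.1.** An *admissible trajectory* is a kicked trajectory or its time reversal.

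At every time, the state of an admissible trajectory has a density bounded in $L^2(\mu)$. When estimating a probability, we may therefore assume that the state at one chosen time has law $\mu$. This replaces a bound $p$ by $C\sqrt p$.

The linearized operator along the trajectory is
$$
\mathcal Lu=\ddot u+\big(\nabla^2U(x(t))+K(0)\big)u+\int_{-\infty}^tK'(t-s)u(s)\,ds .
$$
Given $T$, a *test function* is a function $u\in H^2((-\infty,T);\mathbb R^d)$ of bounded support, extended by zero for $t>T$. The convolution $K'*u$, taken over the whole line, sees only the frequencies of $u$ inside the band.

**Proposition 3.2 (Observability).** There is $\ell_0$ with the following property. Fix an admissible trajectory, $T>0$, $j_*\in\mathbb Z$ and an integer $\ell\ge\ell_0$. Outside an event of $\mathbf P$-probability at most $e^{-\ell^{3/2}}$, every test function $u$ satisfies
$$
|u(t_*)|^2\le\int m(t-t_*)\Big[\ell^{-1}|u|^2+e^{4\ell}\big(|\mathcal Lu|^2\mathbf 1_{t<T}+|K'*u|^2\big)\Big]dt\tag{3.1}
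$$
for all $t_*\in[j_*,j_*+1]$ with $t_*\le T$.

Set $\sigma=\frac12+\frac\alpha4$.

**Proposition 3.3 (Integration by parts).** Let $e$ be a unit vector and $T\ge1$. Consider the kicked trajectory with $h=\varepsilon e$, where $\varepsilon\in[0,1]$. On an extension of the probability space there are a random function $r$ on $[-T,T]$ and a random variable $\Delta$ such that
$$
\frac d{d\varepsilon}\mathbb E\,\Xi=\mathbb E\,D\Xi[r]+\mathbb E[\Xi\Delta]\tag{3.2}
$$
for every $C_b^1$ function $\Xi$ of finitely many values $x(t_i)$ with $|t_i|\le T$. The variable $Q=|\Delta|+\sup_t\langle t\rangle^\sigma|r(t)|$ satisfies $\mathbf EQ^4\le C$, uniformly in $T$ and $\varepsilon$.

### 3.2. Conclusion of the proof

**Lemma 3.4.** Let $g$ be bounded and measurable. Suppose that, for every $s$, the function $g_s=g\circ\Phi_s$ does not depend on $v$, up to a null set. Then $g$ is almost surely constant.

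*Proof.* Let $\tau_s$ shift $F$ alone, and let $B$ be its generator. Put $D_i=\partial_{x_i}-\partial_{Ke_i}$, where the second derivative acts on $F$ in the direction $K(\cdot)e_i$. The flow has generator
$$
\mathcal G=v\cdot D+B+(F(0)-\nabla U)\cdot\partial_v,
$$
and $\frac d{ds}\mathbb E[g_s\psi]=-\mathbb E[g_s\mathcal G\psi]$ for smooth cylinder functions $\psi$.

Take $\psi=\psi(x,F)$. Since $v$ is centered and independent of $(x,F)$, only $B$ contributes. Hence $\mathbb E[g_s\,\psi\circ\tau_s]$ is constant in $s$, which gives $g_s=g\circ\tau_s$.

Next take $v_i\psi(x,F)$. This gives
$$
\mathbb E\big[g_s\big(D_i\psi+\beta(F_i(0)-\partial_iU)\psi\big)\big]=0,
$$
which says that $D_ig_s=0$ weakly. Thus $g$ is invariant under $(x,F)\mapsto(x+\varepsilon e_i,F-\varepsilon K(\cdot+s)e_i)$ for all $s$ and $\varepsilon$. In particular, $g$ is invariant under translations of $F$ by multiples of $(K(\cdot+s)-K)e_i$.

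These directions span a dense subspace of the Cameron–Martin space, because $K(\cdot+s)\to0$ weakly as $s\to\infty$. By the Gaussian zero-one law [1], $g$ does not depend on $F$. It then does not depend on $x$ either. ∎

*Proof of Theorem 2.5.* Let $q_T(\varepsilon)=(\mathbb EQ^2)^{1/2}$. By Fatou's lemma, for almost every $\theta$ and each coordinate vector $e$, there is a sequence $T\to\infty$ along which $\int_0^1q_T^4\,d\varepsilon$ is bounded. Fix such a $\theta$. Along this sequence,
$$
\int_0^\varepsilon q_T\le C_\theta\,\varepsilon^{3/4}.
$$

Let $O$ be a $C_b^1$ function of finitely many values of the path $x(\cdot)$, with values in $[\frac13,\frac23]$. Given $X$, let $Y_n$, $n\in\mathbb Z$, be independent Bernoulli variables with means $O(\Phi_nX)$. By the Rokhlin–Sinai theorem [15], the past and future tail $\sigma$-fields of a stationary finite-valued process agree up to null sets. Let $A$ be a tail event of $(Y_n)$. Kolmogorov's zero-one law gives $g(X):=\mathbb P(A\mid X)\in\{0,1\}$.

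Approximate $A$ by events $A_N^\pm$, each depending on finitely many $Y_n$ with $\pm n\ge N$. Then $g_N^\pm=\mathbb P(A_N^\pm\mid X)\to g$ in $L^2(\mu)$. The probability of any event has gradient of Euclidean norm at most $3$ with respect to Bernoulli parameters in $[\frac13,\frac23]$. This follows from Cauchy–Schwarz applied to the score.

Fix $s$, and view $\Xi=(g_N^+\circ\Phi_s-g_N^-\circ\Phi_s)^2$ as a function of the kicked path. Since $2\sigma>1$, we have $|D\Xi[r]|\le C_OQ\,\Xi^{1/2}$, uniformly in $N$. By (3.2), the function $p_N(\varepsilon)=\mathbb E\Xi$ satisfies $|p_N'|\le C_Oq_T\sqrt{p_N}$ for large $T$. Therefore
$$
\sqrt{p_N(\varepsilon)}\le\sqrt{p_N(0)}+C_{O,\theta}\,\varepsilon^{3/4}.
$$
For large $N$, one term of $\Xi$ sees only positive times and the other only negative times. Letting $N\to\infty$ gives
$$
\mu\big(g_s(X+\varepsilon e)\ne g_s(X)\big)\le C_{O,\theta}\,\varepsilon^{3/2}.
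$$
Split a given shift into $n$ equal steps. On $\{|v|\le M\}$ the translated measures have bounded densities. So the measure of the part of this set on which $g_s$ changes is $O(n\cdot n^{-3/2})$, and hence zero. Thus $g_s$ does not depend on $v$, and $g$ is constant by Lemma 3.4.

The process $(Y_n)$ therefore has trivial tail, and
$$
\operatorname{Cov}(O,O\circ\Phi_n)=\operatorname{Cov}(Y_0,Y_n)\to0 .
$$
By the spectral theorem, $O\circ\Phi_n$ converges weakly to its mean. The path determines $X$, so the functions $O$ span a dense subspace of $L^2(\mu)$. Hence $\Phi_1$ is mixing, and by strong continuity so is the flow. ∎

## 4. Proof of Proposition 3.3

Fix a Schwartz function $\vartheta$ whose Fourier transform equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. For functions and for sequences, write $\|w\|_s=\|\langle\cdot\rangle^sw\|_2$. Put $\kappa=\alpha/8$, so that $\sigma-\kappa>\frac12$ and $2\sigma+2\kappa<1+\alpha$.

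**The control.** Define $\Gamma a=c_0\sum_{n\in\mathbb Z}a_nK'(\cdot-n)$ for $a_n\in\mathbb R^d$. Let $\eta_n$ be independent standard Gaussian vectors. By Poisson summation, $\Gamma\eta$ is stationary with spectral density $2\pi c_0^2\omega^2\rho^2$. Since $K'\in L^1$, the function $\omega\rho$ is bounded, so this density is at most $\rho/\beta$ for small $c_0$.

The state at time $-T$ has law $\mu$. We may therefore write its force as $F^\perp+\Gamma\eta$, with $\eta$ independent of everything else. Let $G$ be the inverse of $\mathcal L$ on $[-T,T]$, acting on functions that vanish before $-T$. Its kernel is continuous and vanishes on the diagonal. We have
$$
D_\eta x=\mathcal J:=G\Gamma,\qquad \partial_\varepsilon x=G(\delta_0e).
$$
Take adjoints with respect to the norms $\|\cdot\|_\sigma$, and let $\mathcal R=(1+\mathcal J^*\mathcal J)^{-1}$. For a source $g$, define
$$
a[g]=\mathcal R\mathcal J^*Gg,\qquad r[g]=Gg-\mathcal Ja[g].
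$$
Then $a[g]=\mathcal J^*r[g]$. Take $a=a[\delta_0e]$ and $r=r[\delta_0e]$. Gaussian integration by parts gives (3.2) with
$$
\Delta=\sum_na_n\cdot\eta_n-\operatorname{tr}D_\eta a .
$$
For fixed $T$, the operator $\mathcal J$ and its derivative are bounded in Hilbert–Schmidt norm. This justifies the termwise calculation.

**Size of the control.** We have
$$
\|m*w\|_\sigma\le C(\|m\|_{L^1}\|w\|_\sigma+\|m\|_\sigma\|w\|_{L^1})\le C\|w\|_\sigma .
$$
So the memory term and $\Gamma$ are bounded in $\|\cdot\|_\sigma$. Local interpolation then gives
$$
|w(t)|\le C\langle t\rangle^{-\sigma}(\|w\|_\sigma+\|\mathcal Lw\|_\sigma).\tag{4.1}
$$

Consider the source $g=\delta_se$. Put $\mathcal E^2=\|r[g]\|_\sigma^2+\|a[g]\|_\sigma^2$ and $\xi=G^{\mathsf T}(\langle t\rangle^{2\sigma}r[g])$, where $\mathsf T$ denotes the unweighted transpose. Then
$$
\mathcal L^{\mathsf T}\xi=\langle t\rangle^{2\sigma}r[g],\qquad \Gamma^{\mathsf T}\xi=\langle n\rangle^{2\sigma}a[g],\qquad \mathcal E^2=\xi(s)\cdot e .
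$$
Extend $\xi$ by zero. Sampling with $\vartheta$ gives $\|K'*\xi\|_{-\sigma}\le C\|\Gamma^{\mathsf T}\xi\|_{-\sigma}$. Hence the function
$$
w=\big(|\mathcal L^{\mathsf T}\xi|^2\mathbf 1_{t>-T}+|K'*\xi|^2\big)^{1/2}
$$
satisfies $\|w\|_{-\sigma}\le C\mathcal E$.

The function $\xi(-t)$ is a test function for the reversed trajectory. For that trajectory, let $\ell_j$ be the least $\ell\ge\ell_0$ for which (3.1) holds on $[j,j+1]$. By Proposition 3.2, the variable $Z=\sup_je^{2\ell_j}\langle j\rangle^{-\kappa}$ has moments of all orders, bounded uniformly in $T$ and $\varepsilon$. Moreover,
$$
|\xi|^2\le\ell_0^{-1}\,m*|\xi|^2+CZ^2\langle t\rangle^{2\kappa}\,m*w^2 .
$$
Integrate this against $\langle t\rangle^{-2\sigma-2\kappa}$. We have $m*\langle\cdot\rangle^{-b}\le C\langle\cdot\rangle^{-b}$ for $0\le b\le1+\alpha$. After increasing $\ell_0$ we may therefore absorb the first term. Using also $m(t-s)\le\langle t\rangle^b\langle s\rangle^{-b}$, we obtain
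$$
\|\xi\|_{-\sigma-\kappa}\le CZ\mathcal E,\qquad|\xi(s)|\le CZ\langle s\rangle^{\sigma+\kappa}\mathcal E .
$$
Since $\mathcal E^2=\xi(s)\cdot e$, it follows that $\mathcal E\le CZ\langle s\rangle^{\sigma+\kappa}$. Now $\mathcal Lr[g]=\delta_se-\Gamma a[g]$, and the argument for (4.1) gives
$$
|r[\delta_se](s)|\le CZ\langle s\rangle^\kappa.\tag{4.2}
$$
For $s=0$ we have obtained
$$
\|a\|_\sigma+\|r\|_\sigma+\sup_t\langle t\rangle^\sigma|r(t)|\le CZ,\qquad\|\xi\|_{-\sigma-\kappa}\le CZ^2 .
$$

**The trace.** Let $N[w]$ denote multiplication by the matrix $\nabla^3U(x(t))[w(t)]$. The derivative of $G$ in a direction $b$ is $-GN[\mathcal Jb]G$. Differentiate the identity $(1+\mathcal J^*\mathcal J)a=\mathcal J^*G(\delta_0e)$ and use the symmetry of $\nabla^3U$. The result is
$$
D_\eta a=-\mathcal R\mathcal J^*\big(\langle t\rangle^{-2\sigma}N[\xi]+GN[r]\big)\mathcal J .
$$
Hence
$$
\operatorname{tr}D_\eta a=-\int\operatorname{tr}\big(P_1(t,t)N[\xi](t)+P_2(t,t)N[r](t)\big)dt,
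$$
where $P_1$ and $P_2$ are the continuous kernels of $\mathcal J\mathcal R\mathcal J^*\langle t\rangle^{-2\sigma}$ and $\mathcal J\mathcal R\mathcal J^*G$.

For an orthonormal basis $(b_i)$, we have $P_1(t,t)=\sum_i(\mathcal J\mathcal R^{1/2}b_i)(t)^{\otimes2}$. If $\|b\|_\sigma\le1$, then $\mathcal R^{1/2}b$ and $\mathcal J\mathcal R^{1/2}b$ both have norm at most one. So (4.1) yields $|P_1(t,t)|\le C\langle t\rangle^{-2\sigma}$.

The second operator maps $g$ to $Gg-r[g]$. Although $G$ can be exponentially large, it vanishes on the diagonal. So (4.2) yields $|P_2(t,t)|\le CZ\langle t\rangle^\kappa$.

Since $\sigma-\kappa>\frac12$, Cauchy–Schwarz gives $|\operatorname{tr}D_\eta a|\le CZ^2$. Therefore $Q\le CZ^2+CZ\|\eta\|_{-\sigma}$, which has bounded moments of all orders. ∎

## 5. Band-limited functions and Volterra equations

Since $K'=K'*\vartheta$ and $|\vartheta^{(i)}(t)|\le C3^i\langle t\rangle^{-3}$, we have
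$$
|K^{(i+1)}(t)|\le C3^im(t),\qquad i\ge0.\tag{5.1}
$$
Rotating contours by $\pm\pi/4$ in (2.1) shows that the Fourier transform of $K'\mathbf 1_{t>0}$ is real-analytic away from the points $\omega_j$. Hence $\rho$ is real-analytic off a finite set. Fix a compact interval $S\subset(0,1)$, avoiding the points $\pm\omega_j$, on which $\rho>0$.

From now on $\ell$ is large, and we ignore rounding to integers.

The first lemma produces an almost causal impulse from frequencies in the band.

**Lemma 5.1.** Let $b\in C_c^\infty(\mathbb R)$ and $y,\epsilon>0$. There is $C_0$ such that, for all large $\ell$ and $\ell^{1/2}\le L\le\ell$, some real function $f$ with spectrum in $S\cup-S$ satisfies
$$
|f(t)-b(t)|\le\epsilon\big(e^{-yL}+\langle t\rangle^{-2}e^{yt}\big)\qquad(t\le L),\tag{5.2}
$$
$$
|f(t)|\le e^{C_0L}\min\{1,(C_0\ell/|t|)^{2\ell}\}\qquad(t\in\mathbb R).\tag{5.3}
$$

*Proof.* Let $S'$ be the middle half of $S$. We first find $f$ with spectrum in $S'\cup-S'$ and $\|f\|_2\le e^{C_0L}$ that satisfies (5.2).

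Suppose there is none. Hahn–Banach gives a real measure $\nu$ on $(-\infty,L]$ with
$$
\int\big(e^{-yL}+\langle t\rangle^{-2}e^{yt}\big)d|\nu|\le1,\qquad\nu(b)\ge\epsilon,\qquad\|\hat\nu\|_{L^2(S')}\le Ce^{-C_0L}.
$$
The function $\int e^{i\zeta(t-L)}d\nu(t)$ is holomorphic in the lower half-plane and bounded there by $e^{yL}$. It is at most $Ce^{-C_0L}$ on half of $S'$. By the two-constants theorem, the Fourier transform of $e^{yt}\nu$ is at most $C_Ne^{(2y-c_NC_0)L}$ on any fixed interval $[-N,N]$.

Write $e^{-yt}b=b_1+b_2$, where $b_1$ has spectrum in $[-N,N]$ and $|b_2|\le\frac\epsilon2\langle t\rangle^{-2}$. The contribution of $b_2$ to $\nu(b)$ is at most $\epsilon/2$. The contribution of $b_1$ is less than $\epsilon/2$ if $C_0$ is large. This contradicts $\nu(b)\ge\epsilon$.

Now take such an $f$ for $\epsilon/2$, and multiply it by $(\sin(at)/(at))^{2\ell}$, with $a=c/\ell$ and $c$ small. This factor lies in $[0,1]$ and equals $1-O(1/\ell)$ on the support of $b$. The product has all the required properties, after increasing $C_0$. ∎

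Let $\Lambda=1+\sup_\theta\|\nabla^2U\|_\infty+K(0)+\|K'\|_{L^1}$. Differences of trajectories, and solutions of the linearized equation, satisfy linear equations of the form
$$
\ddot z+\mathcal Nz=g,\qquad|\mathcal Nz(t)|\le\Lambda\sup_{s\le t}|z(s)|.
$$
A forcing of total mass $\delta$ changes $(z,\dot z)$ by at most $C\delta e^{2\Lambda t}$ in time $t$.

Suppose that $z$ has zero data, and that the double primitive $z_0$ of $g$ satisfies $|z_0|\le De^{yt}$, with $y^2\ge2\Lambda$. Estimating $\sup e^{-yt}|z|$ gives
$$
|z-z_0|\le2\Lambda y^{-2}De^{yt},\qquad|\dot z-\dot z_0|\le2\Lambda y^{-1}De^{yt}.\tag{5.4}
$$

We now fix $y$ large in terms of $\Lambda$, and a smooth $b\ge0$ of integral one supported in $[-2/y,-1/y]$. Unless stated otherwise, $f$ is the function of Lemma 5.1 for this $b$ and $y$, with $\epsilon=y^{-3}$. Constants in front of explicit negative powers of $y$ will not depend on $y$.

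**Lemma 5.2 (Propagation of smallness).** Let $R\ge2$, and suppose that on $[0,R]$
$$
\ddot\zeta+B(t)\zeta+\int_0^tK'(t-s)\zeta(s)\,ds=E+g,
$$
where $|B|\le\Lambda$, $|E^{(i)}|\le M3^i$ for all $i$, and $\|g\|_{L^1}\le\delta$. If $|\zeta|\le\delta$ on $[0,1/y]$, then $|\zeta|\le R^{CR}\delta+Me^{-R}$ on $[0,R]$.

*Proof.* Put $\tilde E(t)=\zeta(0)+t\dot\zeta(0)+\int_0^t(t-s)E(s)\,ds$. The equation gives $|\tilde E|\le C\delta$ on $[0,1/y]$. The Taylor polynomial of $\tilde E$ of degree less than $N$ has error at most $M(3t)^N/N!$. Chebyshev's extrapolation bound for polynomials yields
$$
\sup_{[0,R]}|\tilde E|\le C(4yR)^N\delta+CM(12R)^N/N! .
$$
Gronwall's inequality costs a further factor $e^{CR}$. Take $N$ to be a large multiple of $R$. ∎

**Lemma 5.3 (Coding).** Consider $\ddot\zeta+\mathcal N(\zeta)=g$ on $[0,W]$, $W\ge1$, with prescribed data and forcing. Assume
$$
|\mathcal N(\zeta)(t)-\mathcal N(\zeta')(t)|\le\Lambda\sup_{s\le t}|\zeta(s)-\zeta'(s)|.
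$$
For each $\delta>0$ there is a set of at most $e^{CW}$ *codes*, independent of $\mathcal N$ and $g$, with the following property. Each code prescribes jumps of $(\zeta,\dot\zeta)$ at fixed times. Every approximate solution whose data are off by at most $\delta$, and whose forcing is off by at most $\delta$ in $L^1$ on each unit interval, stays within $C\delta$, together with its derivative, of the exact solution with the jumps of some code.

*Proof.* Use time steps of length $1/(4\Lambda)$. At the start of each step, make a jump in the lattice $c\delta\mathbb Z^{2d}$ that reduces the discrepancy to at most $\delta$. By induction, the discrepancy never exceeds $C\delta$. So there are boundedly many possible jumps at each step. ∎

The solution attached to a code is causal: up to time $t$, it depends only on the equation up to time $t$.

## 6. The geometry of a typical trajectory

Fix an admissible trajectory, together with $j_*$ and $\ell$. Put
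$$
W=\ell^{1.1},\qquad t_b=j_*-2W,\qquad\mathcal W=[t_b,j_*+W].
$$
From now on, $F(t)$ denotes $F_{t_b}(t-t_b)$. Differentiating the GLE gives
$$
\mathcal L(v\mathbf 1_{t\ge t_b})=F'\qquad(t>t_b,\ t\ne0).\tag{6.1}
$$
For $\lambda\in\{\ell,\ell^{0.95}\}$, define the scales
$$
\lambda_i=\lambda^{0.99+i/1000}\quad(0\le i\le8),\qquad n=\lambda_0 .
$$
Each scale dominates the previous one times any power of $\log\ell$.

Put $\varsigma=0.9999$. Choose a real $\phi\ne0$ whose Fourier transform is a Gevrey function, of order sufficiently close to one, supported in $S\cup-S$. Gevrey classes are stable under multiplication by analytic functions. Hence $\phi$, $\phi'$, $\phi''$ and $\int_t^\infty K'(s-t)\phi(s)\,ds$ are all $O(e^{-|t|^\varsigma})$. Let
$$
X_i=\int F_1'(t)\phi(t-i)\,dt .
$$

Write $I_j=[j,j+1/y]$. Points of $e^{-2\lambda_3}\mathbb Z$ are called *grid times*. An even integer $j$ is *regular* if $|j|\ge4$, if $|v|\ge e^{-\lambda_1}$ on $I_j$, and if every grid time $t\in I_j$ satisfies
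$$
|x(t)-x(s)|\ge e^{-\lambda_4}\min(1,|t-s|)\qquad\text{for all }s\in\mathcal W.\tag{6.2}
$$

**Lemma 6.1.** For every $\theta$, with probability at least $1-e^{-\ell^{1.6}}$, the following hold for both values of $\lambda$.

- **(G1)** $|x|+|v|\le\ell^2$ on $\mathcal W$, and $|F(t)|\le\ell^2\langle t-t_b\rangle$ on $\mathbb R$.
- **(G2)** Every subinterval of $\mathcal W$ of length $\lambda_2/4$ contains an integer $i$ with $|X_i|\ge e^{-n}$.
- **(G3)** Every subinterval of $[t_b+W/2,\,j_*+1]$ of length $n$ contains at least $n/5$ regular integers.

We call this the *good event*. Under (G1), the identity $F=F*\vartheta$ and the equation give
$$
|F^{(i)}|\le\ell^C3^i\ \text{ on }\mathcal W,\qquad|x^{(i)}|\le\ell^{C_i}\ \text{ on }\mathcal W\setminus\{0\}.\tag{6.3}
$$

*Proof.* By Gronwall's inequality on unit intervals and the tails of $\mu$, (G1) fails with probability at most $e^{-c\ell^2}$.

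Under $\mu$, the sequence $(X_i)$ is stationary Gaussian, with positive variance and summable covariances. Along a progression of large fixed step, its covariance matrix is bounded below. So (G2) fails with probability at most $CWe^{-c\lambda_2n}$.

For (G3), fix times $t_1<\dots<t_p$ in an interval of length $n+1$. Assume they are at least $1$ apart and at least $2$ away from $0$. Consider one of the two families of curves
$$
\gamma_i(s)=v(t_i+s)\quad(0\le s\le1/y),\qquad\text{or}\qquad\gamma_i(s)=\frac{x(t_i)-x(t_i-s)}{\min(1,s)}\quad(s>0,\ t_i-s\in\mathcal W).
$$

**Claim.** There is $C_1$ such that, for $n\log\ell\le L\le\lambda$,
$$
\mathbb P\Big(\text{the bounds on $x$ in (6.3) hold, and }\inf_s|\gamma_i(s)|<e^{-C_1L}\text{ for all }i\Big)\le e^{CW-cpL}.
$$

Apply the claim with $p=n/20$ three times:

- to the first family, at even integers, with $L=\lambda_1/C_1$;
- to the second family, at grid times, with $L=\lambda_4/C_1$;
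- to the second family for the reversed trajectory, in the same way.

The numbers of choices of the times are at most $We^{Cn}$ in the first case and $We^{Cn\lambda_3}$ in the other two. If (G1) holds and (G3) fails, one of these events occurs. Since $n\lambda_1\ge\ell^{1.88}$, the lemma follows.

**Proof of the claim.** We may assume that the state at $t_0=t_1-L$ has law $\mu$. Put $A=e^{-2C_0L}$. The squared Cameron–Martin norms of the functions $Af(\cdot-t_i)$ sum to less than one. So the force can be written as
$$
F^\perp+A\sum_i\eta_if(\cdot-t_i),
$$
where the $\eta_i\in\mathbb R^d$ are standard Gaussian and independent of the rest. Condition on the rest. Discard the event $\max_i|\eta_i|>\ell$, which has probability at most $e^{-c\ell^2}$. Set
$$
\delta=Ae^{-yL/2}=:e^{-C_1L},\qquad\varrho=Ae^{2yn}.
$$

For $t\le t_0$, the part of the force that depends on $\eta$ is at most $\delta$, by (5.2). Apply Lemma 5.3 backward in time. It divides the values of $\eta$ into $e^{CW}$ classes. Within a class, the trajectories and their velocities agree to within $C\delta$ on $[t_b,t_0]$.

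Take $\eta,\eta'$ in one class. Let $z$ be the difference of the two trajectories, and put $\mathsf k_i=A(\eta_i-\eta_i')$. For $t\ge t_0$,
$$
\ddot z+\mathcal Nz=\sum_j\mathsf k_jf(t-t_j).
$$
Let the index $i$ attain $D=\max_j|\mathsf k_j|e^{-yt_j}$, and split $f=b+(f-b)$ for $t\le t_p+1$.

- The term $e^{-yL}$ in (5.2) changes $z$ and $\dot z$ by at most $\delta$, because $y$ is large compared with $\Lambda$.
- The other error term in (5.2) is a forcing of size $Cy^{-3}De^{yt}$.
- Bumps with $j<i$ have weights at most $e^{-y(t_i-t_j)}|\mathsf k_i|$.
- Bumps with $j>i$ have not begun by time $t_i+1/y$.

Let $b_0$ be the double primitive of $b$. The total free response is $O(y^{-1}De^{yt})$, so (5.4) gives, for $t\le t_i+1/y$,
$$
z(t)=\mathsf k_ib_0(t-t_i)+z_1(t),\qquad|z_1|+|\dot z_1|\le Cy^{-2}|\mathsf k_i|+C\delta .
$$
Now $b_0'\ge0$, and $b_0'=1$ on $[-1/y,\infty)$. For either family of curves, it follows that
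$$
|\gamma_i^\eta(s)-\gamma_i^{\eta'}(s)|\ge|\mathsf k_i|/(2y)-C\delta\qquad\text{for all }s.\tag{6.4}
$$
The same estimates give $|z|+|\dot z|+|\ddot z|\le\varrho$ on $[t_0,t_p+1]$. So every difference $\gamma_j^\eta-\gamma_j^{\eta'}$ is bounded by $C\varrho$ and is $C\varrho$-Lipschitz in $s$.

Fix a member $\eta^0$ of the class for which $x$ satisfies (6.3), and a large constant $N$. We cover the curve $\gamma_j^{\eta^0}$ by polynomial approximation, as in [17].

Cut the range of $s$ into intervals of length at most $\delta^{1/N}$, cutting also at $s=1$ and at the kick. On each interval, the curve is within $\delta$ of a polynomial of degree $N$. The set where this polynomial has norm at most $C\varrho$ consists of $C_N$ intervals with monotone coordinates. It is therefore covered by $C_N\varrho/\delta$ intervals on which the polynomial varies by at most $\delta$. Subdivide further so that all lengths are at most $\delta/\varrho$.

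This produces at most
$$
N_*=CW\delta^{-1/N}\varrho/\delta
$$
intervals. For every $\eta$ in the class, they contain all $s$ with $|\gamma_j^\eta(s)|\le\delta$, and $\gamma_j^\eta$ varies by at most $C\delta$ on each of them.

Suppose that, for every $j$, the curves $\gamma_j^\eta$ and $\gamma_j^{\eta'}$ both have a value of norm at most $\delta$ in the same interval. Then (6.4) gives $|\mathsf k_i|\le C\delta$. Hence $|\eta_j-\eta_j'|\le Ce^{y(n+1)}\delta/A$ for all $j$. The conditional probability is thus at most
$$
e^{CW}\Big[N_*\big(Ce^{y(n+1)}\delta/A\big)^d\Big]^p\le e^{CW}\exp\Big[p\Big(Cn+\frac{C_1L}N-\frac{(d-1)yL}2\Big)\Big].
$$
Since $d\ge2$, the claim follows by taking $N$ large. ∎

## 7. Proof of Proposition 3.2

Call a test function $u$ *bad* if it violates (3.1) at some $t_*\in[j_*,j_*+1]$ and is normalized so that $|u(t_*)|=1$. Cauchy–Schwarz and local interpolation give
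$$
|u(t)|+|\dot u(t)|\le\ell^C\langle t-t_*\rangle^C\quad(t<T),\qquad\int_{\mathcal W}\big(|\mathcal Lu|\mathbf 1_{t<T}+|K'*u|\big)\le e^{-\ell}.\tag{7.1}
$$
The Fourier transform of $K'$ is smooth and nonzero near $S\cup-S$. So any $f$ from Lemma 5.1 equals $K'*\varphi_1*f$ for a fixed Schwartz function $\varphi_1$. With (5.3) and the weighted bound on $K'*u$, this gives
$$
\Big|\int f(\pm(t-s))u(t)\,dt\Big|\le e^{2C_0L-\ell},\qquad s\in\mathcal W.\tag{7.2}
$$

### 7.1. Two properties of bad functions

**Lemma 7.1.** If $u$ is bad, then $t_*\le T-\ell/\log\ell$.

*Proof.* Put $L_0=\ell/\log\ell$, and suppose that $t_*>T-L_0$. Let $t'$ maximize $|u(t)|e^t$ on $(-\infty,T]$. Then $|u(t')|\ge e^{-L_0}$, and $T-t'\le2L_0$ by (7.1).

Write the memory term as $K'*u-\int_t^TK'(t-s)u(s)\,ds$. Since $|u(s)|\le|u(t')|e^{t'-s}$, the equation gives $|\dot u|\le C|u(t')|$ on $[t'-1,t']$. So, for a fixed narrow bump $\tilde b$ of integral one just to the left of $0$,
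$$
\Big|\int\tilde b(t-t')u(t)\,dt\Big|\ge|u(t')|/2 .
$$
Apply Lemma 5.1 to $\tilde b$, with rate $1$, $\epsilon=1/8$ and $L=2L_0$. By (5.2) and (5.3), replacing $\tilde b$ by $f$ changes the integral by at most $|u(t')|/4+\ell^Ce^{-2L_0}$. This contradicts (7.2). ∎

Call a time $t_a\in[j_*-W,t_*]$ *active* if $|u(t_a)|\ge e^{-n}$. This notion depends on $\lambda$. Where $v\ne0$, write
$$
u=pv+u^\perp,\qquad p=\frac{u\cdot v}{|v|^2}.
$$
The next lemma says that $u$ cannot be close to a constant multiple of the velocity.

**Lemma 7.2.** On the good event, let $u$ be bad and let $t_a$ be active. For every regular $j\in[t_a-n-1,t_a-1]$, there is a grid time $t\in I_j$ with
$$
|u^\perp(t)|+|\dot p(t)|\ge e^{-\lambda_3}.
$$

*Proof.* Between times $s,s'\in I_j$, the functions $u^\perp$ and $\dot p$ change by at most $e^{C\lambda_1}(|s-s'|+e^{-\ell})$. Suppose the conclusion fails, and put $p_0=p(j)$. Then
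$$
\zeta=u-p_0v\mathbf 1_{t\ge t_b}
$$
is at most $e^{-\lambda_3/2}$ on $I_j$. Also $|p_0|\le\ell^Ce^{\lambda_1}$, and $\mathcal L\zeta=\mathcal Lu-p_0F'$ by (6.1).

Put $R=\lambda_2$. Extend $I_j$ to an interval $I$ of length $R$, in the direction away from $0$. By Lemma 7.1, $I$ lies before $T$. Split the memory integral at the endpoint that $I$ shares with $I_j$. We obtain the equation of Lemma 5.2, possibly in reversed time. By (5.1) and (6.3), we may take $M=e^{2\lambda_1}$. Hence $|\zeta|\le e^{-R/2}$ on $I$.

By (G2), the middle third of $I$ contains an integer $i$ with $|X_i|\ge e^{-n}$. Test the first component of the equation for $\zeta$ against $\phi(\cdot-i)$, cut off smoothly near the ends of $I$. Move $\mathcal L$ onto this function. The result is $O(1)$ on $I$ and $O(e^{-(R/5)^\varsigma}m(t-i))$ outside $I$. Therefore
$$
|p_0X_i|\le e^{3\lambda_1-(R/5)^\varsigma}+\ell^Ce^{-R/2}.
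$$
Since $R^\varsigma$ dominates $\lambda_1$ by a power of $\lambda$, we get $|p_0|\le e^{-\lambda_1}$. Thus $|u|\le e^{-\lambda_1/2}$ on $I_j$.

Now apply Lemma 5.2 to $u$ itself, with $R=2n$. It gives
$$
|u(t_a)|\le n^{Cn}e^{-\lambda_1/2}+\ell^Ce^{-2n}<e^{-n},
$$
a contradiction. ∎

### 7.2. Perturbing the potential

Put $\tau=2^{-\lambda_5/2}$. Each grid time $t$ from Lemma 7.2 produces a *mark* of one of two types.

- **Type A:** $|u^\perp|\le e^{-\lambda_6}$ on $[t-\tau,t+\tau]$. Then $|\dot p(t)|\ge e^{-\lambda_3}/2$. The mark is $t'=t$, and its scale is $k=\lambda_5$.
- **Type B:** $|u^\perp(t')|>e^{-\lambda_6}$ for some $t'\in[t-\tau,t+\tau]$. The mark is $t'$, and its scale is $k=\lambda_7$.

Let $w=2^{-k}$, and let $\mathsf c\in\mathbb Z^d$ be a lattice point nearest to $x(t')/w$. The *cell* of the mark is the support of $\chi(\cdot/w-\mathsf c)$.

**(P)** During $\mathcal W$, the trajectory is in this cell only at times within $we^{2\lambda_4}$ of $t'$.

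Indeed, (6.2) confines such times to within $\ell^C\tau e^{\lambda_4}$ of $t$. On that interval the velocity is almost constant, and its size is at least $e^{-\lambda_1}/2$.

Let $\mathsf e=v(t')/|v(t')|$ and $z_*=x(t')/w-\mathsf c$. For $H=\nabla\Psi_\gamma$ or $H=\nabla^2\Psi_\gamma$, straightening the passage gives
$$
\int_{\mathcal W}H(x(s)/w-\mathsf c)\,ds=\frac w{|v(t')|}\int_{\mathbb R}H(z_*+s\mathsf e)\,ds+O(w^2e^{C\lambda_4}).\tag{7.3}
$$
Let $\mathsf n$ be any unit vector orthogonal to $\mathsf e$. On the line $z_*+\mathbb R\mathsf e$, the gradient of $\chi(x)\,(x-z_*)\cdot\mathsf n$ is $\chi\mathsf n$. On the same line, the Hessian of $\chi(x)((x-z_*)\cdot\mathsf n)^2$ is $2\chi\,\mathsf n\otimes\mathsf n$. Both functions are combinations of the $\Psi_\gamma$ with bounded coefficients. Also, the integral of $\nabla^2\Psi_\gamma$ along the line annihilates $\mathsf e$. We can therefore choose $\gamma$ such that
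$$
\Big|\mathsf e\wedge\int\nabla\Psi_\gamma(z_*+s\mathsf e)\,ds\Big|\ge c\quad\text{(type A)},\qquad\Big|\int\nabla^2\Psi_\gamma(z_*+s\mathsf e)\,ds\;u(t')\Big|\ge ce^{-\lambda_6}\quad\text{(type B)}.\tag{7.4}
$$
We say that the mark *selects* the coefficient $\theta_{k,\mathsf c,\gamma}$.

For $t_0\in[t_b,j_*]$, define the *far field* of $u$ by
$$
E(t)=-\int_{-\infty}^{t_0}K'(t-s)u(s)\,ds .
$$
An *anchor* is a deterministic choice of $t_0$, of data at $t_0$, and of a function $E_0$. We say that $u$ is *$\lambda$-anchored* to it if $(u(t_0),\dot u(t_0))$ is within $e^{-\lambda}$ of these data, and $|E-E_0|\le e^{-\lambda}$ on $[t_0,j_*+W]$.

**Lemma 7.3.** Fix $\lambda$, an anchor, and $q\ge1$. Consider the event that the good event holds and that some bad, $\lambda$-anchored function has $q$ active times, all later than $t_0+\ell^{1.05}$ and at least $\ell$ apart. Its $\mathbf P$-probability is at most $\exp(CW-q\lambda^{1.98})$.

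*Proof.* The Gibbs measures for different $\theta$ have uniformly bounded densities with respect to each other. At the cost of a square root, we may therefore take the state at $t_b$ to be independent of $\theta$, and then fix it. The sets below are analytic, hence measurable.

By (G3) and Lemma 7.2, each active time has a *group* of $n/10$ marks of the same type. The *record* of $(\theta,u)$ consists of:

- the grid times, types and selected coefficient indices of these marks;
- a code for $u$ on $[t_0,j_*+1]$, given by Lemma 5.3 for the anchored linear equation with $\delta=Ce^{-\lambda}$.

There are $e^{CW}$ codes. By (G1), each mark contributes at most $e^{C\lambda_5}$ choices if it has type A, and at most $e^{C\lambda_7}$ choices if it has type B.

Fix a record, and condition on all coefficients that it does not select. The selected coefficients are distinct, by (P). Order them in time and divide them into *blocks*: each type A mark is one block, and each type B group is one block.

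**Claim.** Suppose that $(\theta,u)$ and $(\theta',u')$ both have this record, and that $\theta$ and $\theta'$ agree on all blocks before a given one. Then, in that block, their coefficients differ by at most $e^{-\lambda_6/2}$ for type A, and by at most $e^{-\lambda_8}$ for type B.

Given the claim, Fubini's theorem bounds the probability of the record by the product of these factors over all marks. Each factor beats the number of choices for its mark by at least $e^{-\lambda_6/3}$. The total is at most $\exp(CW-cqn\lambda_6)$. Since $n\lambda_6=\lambda^{1.986}$, the lemma follows.

To prove the claim, let primes refer to the second pair, and let $\mathrm d$ denote primed minus unprimed quantities. By (P), the two trajectories coincide until the first passage of the given block. The Hessians along them coincide as well. The two functions have the same code, so until that passage
$$
|\mathrm du|+|\mathrm d\dot u|\le Ce^{-\lambda}.\tag{7.5}
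$$
Afterwards,
$$
\nabla U'(x')-\nabla U(x)=\nabla(V_{\theta'}-V_\theta)(x)+O(|\mathrm dx|),
$$
and the same holds for the Hessians. Thus the passages of the first trajectory determine all the source terms.

**Type A.** Let $t$ be the mark. Let $a$ be $\varepsilon_0/k!$ times the absolute difference of the two selected coefficients. On $[t-\tau,t+\tau]$, the force
$$
g=-\nabla(V_{\theta'}-V_\theta)(x(\cdot))
$$
is supported in the passage, and $\int|g|\le ae^{C\lambda_4}$. By (7.3) and (7.4), its integral $\mathsf k$ satisfies $|\mathsf k\wedge v(t)|\ge ca$. On this interval we also have
$$
|\mathrm dv|\le ae^{C\lambda_4},\qquad\mathrm d\dot v=g+O(\tau ae^{C\lambda_4}).
$$

Use the function $p$ of the first pair for both pairs, and set $\zeta=u-pv$ and $\zeta'=u'-pv'$. Write $\mathcal M$ for the terms of $\mathcal L$ that contain $K$, with $v$ set to zero before $t_b$. By (6.1),
$$
\ddot\zeta+\nabla^2U(x)\zeta=\mathcal Lu-\mathcal Mu-p(F'-\mathcal Mv)-2\dot p\,\dot v-\ddot p\,v .
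$$
The same identity holds for $\zeta'$, with the same $p$ and the same force.

Here $|\zeta|=|u^\perp|\le e^{-\lambda_6}$. So the difference of the two Hessian terms is $O(|\mathrm d\zeta|+e^{-\lambda_6})$. Moreover,
$$
|p|+|\dot p|\le e^{C\lambda_1},\qquad|\ddot p|\le e^{C\lambda_1}(1+|\mathcal Lu|).
$$
Subtract the two identities and integrate twice from $t-\tau$. Use (7.5), the relation $\mathrm du=\mathrm d\zeta+p\,\mathrm dv$, and $w=\tau^2$. This yields
$$
\mathrm d\zeta(t+\tau)=-2\tau\dot p(t)\,\mathsf k+O\big(a\tau^2e^{C\lambda_4}+e^{-\lambda_6}\big).
$$
On the other hand,
$$
\mathrm d\zeta\wedge v'=u'\wedge v'-\zeta\wedge v'=O(\ell^Ce^{-\lambda_6}),
$$
because the mark has type A for both pairs. Since $v'(t+\tau)=v(t)+O(\ell^C\tau)$, we conclude that
$$
ce^{-\lambda_3}\tau a\le a\tau^2e^{C\lambda_4}+\ell^Ce^{-\lambda_6}.
$$
The first term on the right is absorbed into the left. As $\log k!=O(\lambda_5\log\ell)$, the coefficients differ by at most $e^{-\lambda_6/2}$.

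**Type B.** Let $t_1<t_2<\dots$ be the marks of the group for the first pair. Define $a_i$ as in type A, and put $L=\lambda_8$. Work up to time $L+1$ after the last mark. This time is before $T$, by Lemma 7.1, and before the next group.

Let $\mathsf k_i$ be the integral of $-\nabla^2(V_{\theta'}-V_\theta)(x)\,u$ over the $i$-th passage. By (7.1), (7.3) and (7.4),
$$
|\mathsf k_i|\ge a_iw^{-1}e^{-2\lambda_6}.\tag{7.6}
$$
This source has total mass at most $|\mathsf k_i|e^{3\lambda_6}$, and it lasts for a time at most $2we^{2\lambda_4}$. Its double primitive therefore differs from $\mathsf k_i(t-t_i)_+$ by at most $w^{1/2}|\mathsf k_i|$.

The force difference acting on $\mathrm dx$ has mass at most $a_ie^{C\lambda_4}\le w^{1/2}|\mathsf k_i|$ on this passage. So the potential changes $u$ much more than it changes the trajectory.

Let the index $i$ attain $D=\max_j|\mathsf k_j|e^{-yt_j}$. By (5.4), $|\mathrm dx|\le Cw^{1/2}De^{yt}$. Apply (5.4) again, using (7.1), (7.5) and the common anchor. We obtain
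$$
\mathrm du(t)=\sum_j\mathsf k_j(t-t_j)_++O(y^{-3}De^{yt})+O(e^{CL-\lambda}).
$$
In particular $|\mathrm du|\le Cy^{-1}De^{yt}+e^{CL-\lambda}$, and
$$
\Big|\int b(t_i-t)\,\mathrm du(t)\,dt\Big|\ge\frac{|\mathsf k_i|}{2y}-e^{CL-\lambda}.
$$
Now replace $b$ by $f$. The resulting errors are as follows.

- On $|t-t_i|\le L$, (5.2) gives at most $Cy^{-4}|\mathsf k_i|+\ell^Ce^{-yL}+e^{CL-\lambda}$.
- On $t>t_i+L$, (5.2), (5.3) and (7.1) give at most $\ell^Ce^{-yL}$.
- On $[t_0,t_i-L]$, (5.3) and (7.5) give at most $e^{CL-\lambda}$.
- On $t<t_0$, (5.3) gives at most $e^{-\ell}$, since $t_i-t_0\ge\ell^{1.05}/2$.

But $\int f(t_i-t)\,\mathrm du(t)\,dt$ has size at most $2e^{2C_0L-\ell}$, by (7.2). Hence $|\mathsf k_i|\le\ell^Ce^{-yL}$. It follows that $|\mathsf k_j|\le\ell^Ce^{y(n+1)-yL}$ for every $j$.

Finally use (7.6) and $\log k!=O(\lambda_7\log\ell)$. Every coefficient in the block differs by at most $e^{-L}$. This proves the claim and the lemma. ∎

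### 7.3. The far field

It remains to sum over anchors. Put $G=W\ell^{-0.03}$.

**Lemma 7.4.**

(a) There is a deterministic family of at most $\exp(C\ell^2\log\ell)$ anchors at $t_0=t_b$ such that every bad function is $\ell$-anchored to one of them.

(b) Suppose $u$ is bad and $|u|\le e^{-\ell^{0.99}}$ on $[t_0,t_0+G]\subset[j_*-W,j_*]$. Then $u$ is $\ell^{0.95}$-anchored at $t_0$ to zero data and $E_0=0$.

*Proof.* By (5.1), $|E^{(i)}|\le\ell^C3^i$ on $\mathcal W$. By (2.1), for $t>1$,
$$
E(t_0+t)=\sum_je^{i\omega_jt}A_j(t),
$$
where each $A_j$ is holomorphic and bounded by $\ell^C$ on $\{\operatorname{Re}t>1\}$.

(a) On $[t_0,t_0+2]$, approximate $E$ by a Taylor polynomial of degree $C\ell$. Approximate the $A_j$ in the same way on $O(\log\ell)$ intervals of the form $[s,1.1s]$. Round the $O(\ell\log\ell)$ rescaled coefficients, and the data, to precision $e^{-C\ell}$.

(b) Put $n=\ell^{0.99}$. Take first and second differences of $u$ with step $e^{-n/3}$, and use the equation. This gives $|\dot u(t_0)|\le e^{-n/4}$, and $|E|\le e^{-n/4}$ on $[t_0,t_0+G]$.

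We next separate the frequencies. Choose a fixed step $s_0\in(0,1]$ for which the numbers $z_l=e^{i\omega_ls_0}$ are distinct. Fix $j$, and let $q$ be the Lagrange polynomial with $q(z_l)=\delta_{jl}$. Set
$$
P=\sum_{i=N}^{2N-1}\binom{2N-1}{i}q^i(1-q)^{2N-1-i}.
$$
For each $l$, the polynomial $P-\delta_{jl}$ is divisible by $(z-z_l)^N$. The polynomial $P$ and these quotients have degree at most $CN$, and their coefficients have absolute sum at most $C^N$.

Evaluate $P$ at the operator of translation by $s_0$, and apply the result to $E$. Cauchy's estimates for the $A_l$ give
$$
|A_j(t)|\le C^Ne^{-n/4}+\ell^C(CN/G)^N,\qquad t\in[G/4,G/2].
$$
With $N=cn$ and $c$ small, the right side is at most $e^{-c'n}$.

In the half-plane $\{\operatorname{Re}t>1\}$, the segment $[G/4,G/2]$ has harmonic measure at least $cG/W$ from any point of $[G/2,2W]$. The two-constants theorem therefore gives
$$
|A_j|\le\ell^Ce^{-cnG/W}=\ell^Ce^{-c\ell^{0.96}}\qquad\text{on }[G/2,2W].
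$$
This proves (b). ∎

*Proof of Proposition 3.2.* By Lemma 6.1, we may work on the good event. Suppose that a bad function $u$ exists. Divide $[j_*-W,j_*]$ into $\ell^{0.03}$ intervals of length $G$.

Suppose first that each interval contains a time at which $|u|\ge e^{-\ell^{0.99}}$. For $\lambda=\ell$, there are then at least $\ell^{0.03}/3$ active times that are at least $\ell$ apart. By Lemmas 7.3 and 7.4(a), this has probability at most
$$
\exp\big(C\ell^2\log\ell+CW-\ell^{2.01}/3\big).
$$

Otherwise, Lemma 7.4(b) applies to one of the intervals. The time $t_*$ is active, so Lemma 7.3 applies with $\lambda=\ell^{0.95}$ and $q=1$. This case has probability at most
$$
\ell^{0.03}\exp\big(CW-\ell^{1.88}\big).
$$

These two bounds and $e^{-\ell^{1.6}}$ sum to less than $e^{-\ell^{3/2}}$ for large $\ell$. ∎

## Appendix A. Invariance of the Gibbs measure

*Proof of Proposition 2.4.* The statement about time reversal follows by substitution, since $K$ is even.

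For invariance, suppose first that $K(t)=\sum_kc_k^2\cos\omega_kt$ is a finite sum. Then $F(t)=\sum_kc_k(a_k\cos\omega_kt+b_k\sin\omega_kt)$, where the $a_k,b_k$ are independent centered Gaussian vectors of covariance $\beta^{-1}I$. The flow is induced by
$$
\dot x=v,\qquad\dot v=-\nabla U+\sum_kc_ka_k,\qquad\dot a_k=\omega_kb_k-c_kv,\qquad\dot b_k=-\omega_ka_k .
$$
This vector field is divergence free, and it conserves
$$
U+\tfrac12|v|^2+\tfrac12\sum_k(|a_k|^2+|b_k|^2).
$$
It therefore preserves $\mu$.

In general, approximate $\rho(\omega)\,d\omega$ weakly by even atomic measures on $[-1,1]$. The kernels converge in $C^\infty_{\mathrm{loc}}$, and the Gaussian laws converge weakly on $C^\infty(\mathbb R;\mathbb R^d)$. By Gronwall's inequality, $\Phi_tX$ is jointly continuous in $(K,X)$. Hence invariance passes to the limit. ∎

## References

1. V. I. Bogachev, *Gaussian Measures*, American Mathematical Society, 1998.
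2. A. Dhar and K. Wagh, Equilibration problem for the generalized Langevin equation, *EPL* 79 (2007), 60003.
3. J. Franks, Necessary conditions for stability of diffeomorphisms, *Trans. Amer. Math. Soc.* 158 (1971).
4. N. Glatt-Holtz, D. Herzog, S. McKinley and H. Nguyen, The generalized Langevin equation with power-law memory in a nonlinear potential well, *Nonlinearity* 33 (2020).
5. M. Hairer, Ergodic properties of a class of non-Markovian processes, arXiv:0708.3338.
6. M. Hairer and J. C. Mattingly, Ergodicity of the 2D Navier–Stokes equations with degenerate stochastic forcing, *Ann. of Math.* 164 (2006).
7. D. P. Herzog, J. C. Mattingly and H. D. Nguyen, Gibbsian dynamics and the generalized Langevin equation, *Electron. J. Probab.* 28 (2023).
8. B. Hunt, T. Sauer and J. Yorke, Prevalence: a translation-invariant "almost every" on infinite-dimensional spaces, *Bull. Amer. Math. Soc.* 27 (1992).
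9. V. Jakšić and C.-A. Pillet, Ergodic properties of classical dissipative systems I, *Acta Math.* 181 (1998).
10. V. Kaloshin and B. Hunt, Stretched exponential estimates on growth of the number of periodic points for prevalent diffeomorphisms I, *Ann. of Math.* 165 (2007).
11. S. Kuksin and A. Shirikyan, Mixing for dynamical systems driven by stationary noises, arXiv:2502.11699.
12. L. Markus and K. Meyer, Generic Hamiltonian dynamical systems are neither integrable nor ergodic, *Mem. Amer. Math. Soc.* 144 (1974).
13. M. Ottobre and G. A. Pavliotis, Asymptotic analysis for the generalized Langevin equation, *Nonlinearity* 24 (2011).
14. A. V. Plyukhin, Nonergodic Brownian oscillator, arXiv:2201.07694.
15. V. A. Rokhlin and Ya. G. Sinai, Construction and properties of invariant measurable partitions, *Dokl. Akad. Nauk SSSR* 141 (1961).
16. R. J. Rubin, Statistical dynamics of simple cubic lattices. Model for the study of Brownian motion, *J. Math. Phys.* 1 (1960).
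17. Y. Yomdin, Volume growth and entropy, *Israel J. Math.* 57 (1987).
18. R. Zwanzig, Nonlinear generalized Langevin equations, *J. Stat. Phys.* 9 (1973).
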